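\documentclass[12pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fat points in linearly general position]{The Catalisano--Gimigliano Conjecture in Low Degree and for Many Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catalisano and Gimigliano conjectured in 1994 that, among fat point schemes in $\PP^n$ with given multiplicities and support in linearly general position, those supported on a rational normal curve have the smallest Hilbert function. We prove the conjectured inequality in degree $d$ whenever at least $n$ of the multiplicities are at least $d-1$. This gives the sharp upper bound for the Hilbert function of a quotient by squares of linear forms in linearly general position, for any number of forms and variables. For fixed $n$ and $m$, we also prove the conjecture in all degrees for sufficiently many points of multiplicity $m$, and in all sufficiently large degrees for any number of points of multiplicities at most $m$. We do not prove the conjecture in full.
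\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $k$ is an algebraically closed field of characteristic zero, $n\geq 2$, and $R=k[z_0,\dots,z_n]$. Let $X=(P_1,\dots,P_s)$ be points of $\PP^n$ in \emph{linearly general position}, meaning that any $n+1$ or fewer of them are linearly independent. Let $\wp_i\subset R$ be the ideal of $P_i$. For $d\in\NN$ and $\mm=(m_1,\dots,m_s)\in\NN^s$, put
$$L_X(d,\mm)=(\wp_1^{m_1}\cap\dots\cap\wp_s^{m_s})_d,\qquad \ell_X(d,\mm)=\dim_k L_X(d,\mm).$$
The Hilbert function of the fat point scheme $\sum m_iP_i$ takes the value $\binom{n+d}{n}-\ell_X(d,\mm)$ in degree $d$.

Catalisano, Trung and Valla \cite{CTV} showed that the regularity index of such a scheme is largest when the points lie on a rational normal curve. This led Catalisano and Gimigliano to a conjecture about the whole Hilbert function (\cite{CG}, see also \cite{CEG}).

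\begin{Conjecture}\label{conj}
Let $X$ consist of $s$ points of $\PP^n$ in linearly general position, and let $Y=(Q_1,\dots,Q_s)$ consist of distinct points of a rational normal curve $C\subset\PP^n$. Then, for all $d$ and $\mm$,
\begin{equation}\label{ineq}
\ell_X(d,\mm)\leq \ell_Y(d,\mm).
\end{equation}
\end{Conjecture}

They also conjectured that the right hand side does not depend on the choice of $Y$. That side is now well understood. It was computed for $n=3$ in \cite{CG}. Castravet and Tevelev \cite{CT} found generators for the Cox ring of the blow-up of $\PP^n$ at $Y$, and Laface, Postinghel and Santana S\'anchez \cite{LPS} gave a closed formula for $\ell_Y(d,\mm)$.

Much less is known about the inequality. It follows from these results when $s\leq n+3$, because $X$ then lies on a rational normal curve. It holds for generic $X$ by semicontinuity. By \cite{CTV}, it holds whenever $\sum m_iQ_i$ imposes independent conditions in degree $d$. For simple points it is Castelnuovo's classical bound. Chandler obtained lower bounds of Castelnuovo type for first order neighbourhoods of points \cite{Ch1,Ch2}, and studied higher order neighbourhoods in \cite{Ch3}. The difficulty is that $X$ is arbitrary, so its points cannot be specialized.

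Our first result, proved in Section~\ref{mainresult}, places no restriction on the dimension, the number of points or the size of the multiplicities.

\begin{Theorem}\label{low}
Inequality \eqref{ineq} holds if $m_i\geq d-1$ for at least $n$ indices $i$.
\end{Theorem}

When all the multiplicities equal $d-1$, this becomes a statement about quadratic ideals. We regard linear forms as points of the dual projective space.

\begin{Corollary}\label{squares}
Among all linear forms $L_1,\dots,L_s\in R$ in linearly general position, those on a rational normal curve maximize the Hilbert function of $A=R/(L_1^2,\dots,L_s^2)$ in every degree. If $s\geq 2n+1$, the resulting sharp bound is
$$\dim_k A_d\leq \binom{n+2-d}{d},$$
where the right hand side is zero for $2d>n+2$.
\end{Corollary}

For $s=n+3$ the Hilbert function of $A$ was determined by Sturmfels and Xu \cite{SX}.

Our second result concerns multiplicities bounded by an integer $m\geq 1$. Put
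\begin{equation}\label{constants}
e=2m\binom{2m+n}{n}+4mn,\qquad s_0=ne^n+1.
\end{equation}

\begin{Theorem}\label{many}
Assume that $m_i\leq m$ for all $i$. Then \eqref{ineq} holds in each of the following cases:
\begin{enumerate}
\item the largest multiplicity occurs at least $s_0$ times, and $d$ is arbitrary;
\item $d\geq ms_0$, and $s$ is arbitrary.
\end{enumerate}
\end{Theorem}

In particular, for given $n$ and $m$, Conjecture~\ref{conj} holds for $s$ points of multiplicity $m$ for all but finitely many $s$. We have not tried to optimize $s_0$. We also obtain the conjecture in all degrees when at most $n$ of the multiplicities exceed two (Corollary~\ref{double}). The general case remains unsettled, and Remark~\ref{left} describes what is left.

\medskip

The idea behind Theorem~\ref{low} is to write a form through the points as a polynomial in $s$ variables, one for each point, and to study its lowest monomial. Linear general position forces this monomial to factor in a prescribed way. On a rational normal curve, each factor is the lowest monomial of a Hankel determinant.

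Section~\ref{prelim} collects facts about the degree of a polynomial in a given direction. Section~\ref{lowest} proves the factorization (Theorem~\ref{general}), and Section~\ref{mainresult} deduces Theorem~\ref{low} and Corollary~\ref{squares}. In Section~\ref{manypoints} we lower the degree by removing hyperplanes, and prove Theorem~\ref{many}.

\section{Preliminaries}\label{prelim}

Let $f$ be a nonzero polynomial on a finite dimensional vector space $E$, and let $v\in E$. We denote by $\deg_vf$ the degree in $t$ of the polynomial $f(x+tv)$. These directional degrees are used systematically in the work of Ardila and Postnikov on power ideals \cite{AP}.

\begin{Remark}\label{basic}
We will use the following properties.
\begin{enumerate}
\item[(a)] $\deg_v(fg)=\deg_vf+\deg_vg$. For a nonzero linear form $p$, the degree $\deg_vp$ is $1$ if $p(v)\neq0$ and $0$ otherwise.
\item[(b)] $\deg_{v+w}f\leq\deg_vf+\deg_wf$. Indeed, $f(x+tv+uw)$ has degree $\deg_vf$ in $t$ and degree $\deg_wf$ in $u$.
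\item[(c)] For every integer $r$, the set $\{v\in E\mid \deg_vf\leq r\}$ is Zariski closed.
\item[(d)] A nonzero form $F$ of degree $d$ has multiplicity $d-\deg_vF$ at the point $[v]$. To see this, take $v$ to be a coordinate vector.
\end{enumerate}
\end{Remark}

The next lemma is a version of the known bound for the top degree of a central zonotopal space (see \cite{DM,AP}). We include its short proof.

\begin{Lemma}\label{zono}
Let $U\subset E$ be a nonzero subspace, and let $p_1,\dots,p_r$ be linear forms on $E$, with repetitions allowed. Suppose that $f\neq 0$ and that
$$\deg_vf<\#\{i\mid p_i(v)\neq0\}\quad\text{for all } v\in U\setminus\{0\}.$$
Then $\deg_vf\leq r-\dim U$ for all $v\in U$.
\end{Lemma}

\begin{proof}
For $x\in E$, every nonzero homogeneous component of the polynomial $u\mapsto f(x+u)$ on $U$ satisfies the hypothesis. So it is enough to show that a nonzero form $g$ on $U$ satisfying the hypothesis has $\deg g\leq r-\dim U$.

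We use induction on $r$. For $r=0$ there is no such $g$, and for $\dim U=1$ the claim is the hypothesis itself. Let $r\geq1$ and $\dim U\geq2$. If $p_r$ vanishes on $U$, we discard it. Suppose that it does not. If $p_r$ divides $g$, then $g/p_r$ satisfies the hypothesis for $p_1,\dots,p_{r-1}$ by Remark~\ref{basic}(a), so $\deg g-1\leq r-1-\dim U$. Otherwise the restriction of $g$ to $U\cap\ker p_r$ is nonzero and satisfies the hypothesis for $p_1,\dots,p_{r-1}$. Then $\deg g\leq (r-1)-(\dim U-1)$.
\end{proof}

We write $\epsilon_1,\dots,\epsilon_s$ for the standard basis vectors, and $\one_A=\sum_{i\in A}\epsilon_i$ for $A\subset\{1,\dots,s\}$. For $\alpha\in\NN^s$ we put $|\alpha|=\sum\alpha_i$.

The \emph{lowest exponent} of a nonzero $f\in k[x_1,\dots,x_s]$ is the lexicographically smallest $\alpha$ such that $x^\alpha$ occurs in $f$. Thus one first minimizes $\alpha_1$, then $\alpha_2$, and so on. Lowest exponents add under multiplication. The dimension of a finite dimensional space of polynomials equals the number of distinct lowest exponents of its nonzero elements.

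\section{Lowest monomials of forms through the points}\label{lowest}

Adding points of multiplicity zero to $X$ and $Y$ does not affect \eqref{ineq}. So we assume from now on that $s\geq n+2$, and we put
$$c=s-n-2.$$
Choose vectors $w_i\in k^{n+1}$ with $P_i=[w_i]$, and let
$$\pi:k^s\rightarrow k^{n+1},\qquad \pi(x)=\sum_{i=1}^s x_iw_i,\qquad G=\ker\pi.$$
For a nonzero $F\in R_d$, the polynomial $f=F\circ\pi$ is nonzero and invariant under translation by $G$. By Remark~\ref{basic}(d),
\begin{equation}\label{dictionary}
F\in L_X(d,\mm)\iff \deg_{x_i}f\leq d-m_i\ \text{ for all } i.
\end{equation}
This is the dehomogenized form of Nagata's description of these spaces as invariants of a vector group (see \cite{CT,SX}).

We have $\dim G=c+1$. By linear general position, a nonzero vector of $G$ has at most $c$ zero coordinates. Hence the subspaces $G_I=\{v\in G\mid v_i=0\text{ for }i\in I\}$ satisfy
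\begin{equation}\label{mds}
\dim G_I=c+1-|I|\qquad\text{whenever } |I|\leq c+1.
\end{equation}

A \emph{block} is a pair $(A,B)$ of nonempty subsets of $\{1,\dots,s\}$ such that
$$\max A<\min B\qquad\text{and}\qquad |A|=|B|+c.$$
Given $a\in\NN^s$, we call $\alpha\in\NN^s$ \emph{$a$-admissible} if there are blocks $(A_1,B_1),\dots,(A_r,B_r)$, with $r\geq0$ and repetitions allowed, such that
$$\alpha=\sum_{t=1}^r\one_{B_t}\qquad\text{and}\qquad \sum_{t=1}^r(\one_{A_t}+\one_{B_t})\leq a$$
componentwise. This notion does not depend on the position of the points.

\begin{Theorem}\label{general}
Let $a\in\NN^s$ satisfy $a_i\leq1$ for all $i>c+2$. Let $f\in k[x_1,\dots,x_s]$ be nonzero and invariant under translation by $G$, with $\deg_{x_i}f\leq a_i$ for all $i$. Then the lowest exponent of $f$ is $a$-admissible.
\end{Theorem}

The lowest term of $f$ is extracted by repeatedly dividing by a variable or setting a variable equal to zero. These operations destroy the invariance under $G$, and we keep track of the loss as follows. For $\varphi\in\NN^s$ and $v\in k^s$, put
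$$\rho_\varphi(v)=\sum_{i:\,v_i\neq0}\varphi_i.$$
For $h\in\mathbb{Z}$, we say that a nonzero polynomial $g$ \emph{has type $(\varphi,h)$} if
$$\deg_vg\leq\rho_\varphi(v)+h\quad\text{for all } v\in G\setminus\{0\}.$$
An invariant polynomial has type $(0,0)$.

\begin{Lemma}\label{restrict}
Suppose that $g$ has type $(\varphi,h)$, that $x_j$ does not divide $g$, and that $\deg_{x_j}g\leq b$. Then $\bar g=g|_{x_j=0}$, regarded as a polynomial on $k^s$, has type $(\varphi+b\epsilon_j,h)$.
\end{Lemma}

\begin{proof}
Let $v\in G\setminus\{0\}$ and $v'=v-v_j\epsilon_j$. The polynomial $\bar g(x+tv)$ is obtained from $g(x+tv')$ by setting $x_j=0$. By Remark~\ref{basic}(b),
$$\deg_v\bar g\leq\deg_{v'}g\leq\deg_vg+\deg_{-v_j\epsilon_j}g.$$
The last term is at most $b$, and it is zero if $v_j=0$.
\end{proof}

\begin{Lemma}\label{divide}
If $x_jg$ has type $(\varphi,h)$ and $\varphi_j=0$, then $g$ has type $(\varphi,h-1)$.
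\end{Lemma}

\begin{proof}
Let $v\in G\setminus\{0\}$. If $v_j\neq0$, the required inequality follows from Remark~\ref{basic}(a).

Suppose that $v_j=0$, and let $I=\{i\in\supp\varphi\mid v_i=0\}$. Then $j\notin I$ and $|I|+1\leq c$. By \eqref{mds}, the vectors $u\in G_I$ with $u_j\neq0$ are dense in $G_I$. Each of them satisfies
$$\deg_ug\leq\rho_\varphi(u)+h-1\leq\rho_\varphi(v)+h-1.$$
Since $v\in G_I$, Remark~\ref{basic}(c) gives the same bound for $\deg_vg$.
\end{proof}

The next lemma produces the blocks.

\begin{Lemma}\label{newblock}
Suppose that $g$ has type $(\varphi,-1)$, and let $A=\supp\varphi$. Then $|A|\geq c+1$, and $g$ has type $(\varphi-\one_A,\,|A|-c-1)$.
\end{Lemma}

\begin{proof}
If $|A|\leq c$, there is a nonzero $v\in G_A$. It satisfies $\deg_vg\leq-1$, which is impossible.

Now let $v\in G\setminus\{0\}$ and $I=\{i\in A\mid v_i=0\}$, so that $|I|\leq c$. Consider the list of linear forms in which $x_i$ is repeated $\varphi_i$ times for each $i\in A\setminus I$. It has $\rho_\varphi(v)$ members, and exactly $\rho_\varphi(u)$ of them are nonzero at any given $u\in G_I$. Hence Lemma~\ref{zono} applies with $U=G_I$, and by \eqref{mds} it gives
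$$\deg_vg\leq\rho_\varphi(v)-(c+1-|I|).$$
Since $\rho_\varphi(v)=\rho_{\varphi-\one_A}(v)+|A|-|I|$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\alpha$ be the lowest exponent of $f$. For $j=1,\dots,s$ in turn, we divide $\alpha_j$ times by $x_j$ and then set $x_j=0$. By the definition of $\alpha$, each of these steps yields a nonzero polynomial.

Along the way we maintain a vector $\varphi\in\NN^s$, an integer $h\geq0$, and a list $(A_1,B_1),\dots,(A_r,B_r)$. Here the $A_t$ are nonempty sets of indices and the $B_t$ are nonempty multisets of indices. We require that:
\begin{enumerate}
\item the current polynomial has type $(\varphi,h)$;
\item $\varphi+\sum_t\one_{A_t}=\sum_i(a_i-\alpha_i)\epsilon_i$, where $i$ runs over the variables already set to zero;
\item the $B_t$ together contain each index $i$ as many times as we have divided by $x_i$, and $\max A_t<\min B_t$ for all $t$;
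\item $|A_t|=|B_t|+c$ for $t<r$, and $|A_r|=|B_r|+c+h$. If $r=0$, then $h=0$.
\end{enumerate}
At the start we take $\varphi=0$, $h=0$ and $r=0$.

When we set $x_j=0$, the current polynomial has degree at most $a_j-\alpha_j$ in $x_j$. We add $(a_j-\alpha_j)\epsilon_j$ to $\varphi$. The four conditions are preserved by Lemma~\ref{restrict}.

When we divide by $x_j$, condition (2) shows that $\supp\varphi$ and all the $A_t$ lie in $\{1,\dots,j-1\}$. By Lemma~\ref{divide}, the quotient has type $(\varphi,h-1)$. If $h\geq1$, we add $j$ to $B_r$ and decrease $h$ by one. If $h=0$, we put $A=\supp\varphi$, append $(A,\{j\})$ to the list, and replace $(\varphi,h)$ by $(\varphi-\one_A,|A|-c-1)$, as Lemma~\ref{newblock} allows. In both cases the four conditions are preserved.

We claim that no $B_t$ in the final list has a repeated element. If $j$ is repeated in $B_t$, then $a_j\geq\alpha_j\geq2$, so $j\leq c+2$. By (3) we get $|A_t|\leq c+1$. Then (4) gives $|B_t|\leq1$, a contradiction.

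After deleting $h$ elements from $A_r$, we therefore have a list of blocks. By (3) and (2), $\sum\one_{B_t}=\alpha$ and $\sum\one_{A_t}\leq a-\alpha$. Thus $\alpha$ is $a$-admissible.
\end{proof}

\section{Main result}\label{mainresult}

We prove Theorem~\ref{low} in a more precise form. Renumber the points so that the $n$ indices in its hypothesis come last.

\begin{Theorem}\label{main}
Assume that $m_i\leq d$ for all $i$ and that $m_i\geq d-1$ for $i>s-n$. Put $a_i=d-m_i$. Then
$$\ell_X(d,\mm)\leq\#\{\alpha\in\NN^s\mid \alpha\text{ is $a$-admissible},\ |\alpha|=d\}=\ell_Y(d,\mm).$$
\end{Theorem}

If some $m_i$ exceeds $d$, both sides of \eqref{ineq} are zero. So this implies Theorem~\ref{low}.

\begin{proof}
Let $N$ be the number in the middle. Since $s-n=c+2$, Theorem~\ref{general} and \eqref{dictionary} give $\ell_X(d,\mm)\leq N$. The points of $Y$ are in linearly general position, so $\ell_Y(d,\mm)\leq N$ as well. It remains to show that for $Y$ every $a$-admissible $\alpha$ with $|\alpha|=d$ occurs as a lowest exponent. We use the equations of cones over secant varieties of $C$, which are among the Cox ring generators found in \cite{CT}.

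Choose coordinates in which $Q_i$ is represented by $(1,t_i,\dots,t_i^n)$, with $t_1,\dots,t_s$ distinct, and let $\pi$ be the corresponding map. For every polynomial $q(t)$ of degree at most $n$, the linear form $\sum_iq(t_i)x_i$ is the pullback under $\pi$ of an element of $R_1$.

Let $(A,B)$ be a block, and put $b=|B|$ and $S=A\cup B$. The polynomial $q(t)=\prod_{i\notin S}(t-t_i)$ has degree $s-(2b+c)=n-(2b-2)$. Hence
$$f_{A,B}=\det\Big(\sum_{i=1}^sq(t_i)\,t_i^{u+v}x_i\Big)_{0\leq u,v\leq b-1}$$
is the pullback of a form of degree $b$. By the Cauchy--Binet formula,
$$f_{A,B}=\sum_{T\subset S,\ |T|=b}\ \prod_{\substack{i,j\in T\\ i<j}}(t_i-t_j)^2\ \prod_{i\in T}q(t_i)x_i.$$
All the coefficients in this sum are nonzero. So $f_{A,B}$ has degree one in $x_i$ for $i\in S$, and it does not involve the other variables. Its lowest exponent is $\one_B$, because $B$ consists of the $b$ largest elements of $S$.

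Now let $\alpha$ be $a$-admissible with $|\alpha|=d$, and let $(A_t,B_t)$ be blocks as in the definition. The product $\prod_tf_{A_t,B_t}$ is the pullback of a form $F$ of degree $d$. This product has lowest exponent $\alpha$ and degree at most $a_i$ in $x_i$. By \eqref{dictionary}, $F\in L_Y(d,\mm)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{squares}]
We may assume that $d\geq1$. Let $R$ act by differentiation on the dual polynomial ring, and let $X$ consist of the points $[L_i]$. The dual of $A_d$ is the space of forms of degree $d$ annihilated by all the $L_i^2$. By Remark~\ref{basic}(d), this space is $L_X(d,(d-1,\dots,d-1))$, a special case of the duality of Emsalem and Iarrobino \cite{EI}. The first assertion now follows from Theorem~\ref{low}.

Suppose that $s\geq2n+1$, so that $c\geq n-1$, and let $a=(1,\dots,1)$. If an $a$-admissible exponent of degree $d$ is built from $r$ blocks, then $2d+rc\leq s=c+n+2$. If $r\geq2$, then $d\geq2$, and we get $c\leq n-2$. Hence $r=1$. The admissible exponents are therefore the vectors $\one_B$ with $|B|=d$ and $\min B>d+c$. There are $\binom{n+2-d}{d}$ of them.
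\end{proof}

\section{Many points and high degrees}\label{manypoints}

The first step towards Theorem~\ref{many} is the usual restriction to a hyperplane, as in the arguments of Castelnuovo and in Hirschowitz's m\'ethode d'Horace. In the range below, the resulting estimate is exact for $Y$.

\begin{Lemma}\label{horace}
Let $T$ be a set of $n$ indices, and let $\mu=\max_{i\notin T}m_i$. Assume that $m_i\geq\mu$ for $i\in T$ and that $d\geq\max(2\mu,1)$. Let $\mm'$ be obtained from $\mm$ by replacing $m_i$ with $\max(m_i-1,0)$ for $i\in T$. If \eqref{ineq} holds for $(d-1,\mm')$, then it holds for $(d,\mm)$.
\end{Lemma}

\begin{proof}
We may assume that $T=\{1,\dots,n\}$. Choose coordinates in which $P_1,\dots,P_n$ are the coordinate points of the hyperplane $z_0=0$. This hyperplane contains no other point of $X$. So restriction to it, as a map on $L_X(d,\mm)$, has kernel $z_0L_X(d-1,\mm')$. Its image lies in the span $W$ of the monomials $z^\gamma=z_1^{\gamma_1}\cdots z_n^{\gamma_n}$ of degree $d$ with $\gamma_i\leq d-m_i$. Thus
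$$\ell_X(d,\mm)\leq\ell_X(d-1,\mm')+\dim W.$$
It suffices to show that for $Y$ the image is all of $W$.

Let $Q_i$ correspond to the value $t_i$ of an affine parameter $t$ on $C$. We can parametrize $C$ by $z_0=\prod_{i=1}^n(t-t_i)$ and $z_i=z_0/(t-t_i)$. Then $Q_1,\dots,Q_n$ are the coordinate points of $z_0=0$. For $1\leq i<j\leq n$, the quadric
$$q_{ij}=z_iz_j-\frac{z_0(z_i-z_j)}{t_i-t_j}$$
vanishes on $C$.

Let $z^\gamma\in W$. Since $|\gamma|=d\geq2\mu$ and $\gamma_i\leq d-\mu$, we have $\sum_i\min(\gamma_i,\mu)\geq2\mu$. (Consider separately the cases where none, one, or at least two of the $\gamma_i$ exceed $\mu$.) So $z^\gamma$ has a divisor of degree $2\mu$ with all exponents at most $\mu$. List the $2\mu$ variables of this divisor in nondecreasing order of index, and pair the $u$-th with the $(u+\mu)$-th for $u=1,\dots,\mu$. This exhibits $\mu$ factors $z_iz_j$ of $z^\gamma$ with $i<j$.

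Replace each of these factors by $q_{ij}$. The resulting form restricts to $z^\gamma$. It has degree $\gamma_i$ in $z_i$ for $1\leq i\leq n$, and multiplicity at least $\mu$ at every point of $C$. Hence it lies in $L_Y(d,\mm)$.
\end{proof}

We call the passage from $(d,\mm)$ to $(d-1,\mm')$ in Lemma~\ref{horace} a \emph{reduction}.

\begin{Corollary}\label{double}
If at most $n$ of the multiplicities exceed $2$, then \eqref{ineq} holds for all $d$.
\end{Corollary}

\begin{proof}
Order the points so that $m_1\geq\dots\geq m_s$, and use induction on $d$. If $d\leq m_n+1$, apply Theorem~\ref{low}. Otherwise $d\geq m_{n+1}+2\geq2m_{n+1}$, and Lemma~\ref{horace} applies with $T=\{1,\dots,n\}$.
\end{proof}

The case of double points is the subject of \cite{Ch1,Ch2}, and we claim no novelty for it.

\medskip

In general, reductions can stop in a degree to which Theorem~\ref{low} does not apply. When many multiplicities are equal, however, we can choose which points to lower. The next two lemmas provide a good choice.

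\begin{Lemma}\label{dense}
Let $e\geq1$, and let $\Gamma\subset\PP^n$ be a finite set in linearly general position with $|\Gamma|>ne^n$. Then there is an irreducible variety $V$ spanning $\PP^n$ such that every form of degree at most $e$ that vanishes on $\Gamma\cap V$ vanishes on $V$.
\end{Lemma}

\begin{proof}
Consider the irreducible closed subvarieties $V\subset\PP^n$ such that
$$|\Gamma\cap V|>n\,e^{\dim V}\deg V.$$
The space $\PP^n$ is one of them. Choose $V$ of smallest dimension. It contains at least $n+1$ points of $\Gamma$, so it spans $\PP^n$ and has positive dimension.

Suppose that a form of degree at most $e$ vanishes on $\Gamma\cap V$ but not on $V$. The irreducible components of its zero locus in $V$ have dimension $\dim V-1$ and cover $\Gamma\cap V$. By B\'ezout's theorem, their degrees add up to at most $e\deg V$. So one of them satisfies the displayed inequality, contrary to the choice of $V$.
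\end{proof}

From now on $e$ and $s_0$ are given by \eqref{constants}.

\begin{Lemma}\label{select}
Let $\Sigma$ be a set of at least $s_0$ indices. Let $d<2m$, $1\leq r\leq4mn$ and $\nu\in\NN^r$. Then there are distinct $i_1,\dots,i_r\in\Sigma$ such that $X'=(P_{i_1},\dots,P_{i_r})$ and $Y'=(Q_{i_1},\dots,Q_{i_r})$ satisfy
$$\ell_{X'}(d,\nu)\leq\ell_{Y'}(d,\nu).$$
\end{Lemma}

\begin{proof}
For nonzero vectors $u_1,\dots,u_r$, let $M(u_1,\dots,u_r)$ be the matrix of the linear map that sends $F\in R_d$ to the values at $u_j$ of its partial derivatives of order less than $\nu_j$, for all $j$. Its kernel consists of the forms with multiplicity at least $\nu_j$ at each $[u_j]$. Every nonzero minor of $M$ is homogeneous in each $u_j$, of degree at most $d\binom{d+n}{n}$.

Let $N$ be the largest rank of $M$ at $r$ distinct points of a rational normal curve. The rank is invariant under changes of coordinates. So it equals $N$ at the vectors $(1,t_j,\dots,t_j^n)$, for suitable distinct $t_1,\dots,t_r\in k$. It suffices to find distinct points of $\Gamma=\{P_i\mid i\in\Sigma\}$ at which the rank is at least $N$. We may assume that $N>0$.

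Let $V$ be given by Lemma~\ref{dense}. We claim that some $N\times N$ minor $\Phi$ of $M$ does not vanish identically on $V^r$. Choose an irreducible curve in $V$ through $n+1$ linearly independent points. In characteristic zero, the orders of vanishing of linear forms at a general point of this curve are $0,1,\dots,n$. So in suitable coordinates the curve has a formal branch
$$\gamma(\tau)=(1,\ \tau+\cdots,\ \tau^2+\cdots,\ \dots,\ \tau^n+\cdots).$$
The vectors $\gamma(t_j\tau)$ give points of $V$ over $k((\tau))$. The matrix $\operatorname{diag}(1,\tau^{-1},\dots,\tau^{-n})$ carries them to vectors over $k[[\tau]]$ that reduce to $(1,t_j,\dots,t_j^n)$ modulo $\tau$. Hence $M$ has rank at least $N$ at these points, which proves the claim.

We now choose the points one at a time. Suppose that $P_{i_1},\dots,P_{i_{j-1}}\in\Gamma\cap V$ are distinct, and that $\Phi$ does not vanish identically on $V^{r-j+1}$ when they are substituted for its first $j-1$ arguments. Fixing the last $r-j$ arguments suitably in $V$, we obtain a form in $u_j$ that does not vanish on $V$. Multiply it by $j-1$ nonzero linear forms, one vanishing at each point already chosen.

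The product has degree at most $e$. It does not vanish on $V$, since $V$ is irreducible and spans $\PP^n$. By Lemma~\ref{dense}, it is nonzero at some point $P_{i_j}\in\Gamma\cap V$. This point differs from the earlier ones, and the construction continues. After $r$ steps, $\Phi$ is nonzero at $(P_{i_1},\dots,P_{i_r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
(1) Let $\Sigma$ be the set of indices at which $\mm$ is largest, so that $|\Sigma|\geq s_0$. We perform reductions as long as the largest multiplicity is positive and at most half the degree. At each step $T$ consists of $n$ indices with the largest multiplicities. In case of a tie, we put indices outside $\Sigma$ into $T$ first. Two properties hold at the start and are preserved by each step:
\begin{itemize}
\item the multiplicities indexed by $\Sigma$ differ from each other by at most one;
\item each of them is at least as large as every multiplicity outside $\Sigma$.
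\end{itemize}

Let $(d',\mm')$ be the final pair, and let $\mu=\max_i m_i'$. If $\mu=0$, then \eqref{ineq} is trivial for $(d',\mm')$, and we conclude by Lemma~\ref{horace}.

Otherwise $d'<2\mu\leq2m$. The set $K=\{i\in\Sigma\mid m'_i=\mu\}$ is nonempty, and $m_i'=\mu-1$ for $i\in\Sigma\setminus K$. If $K\neq\Sigma$, then $m_i'\leq\mu-1$ for all $i\notin K$. Put $\kappa=|K|$. A permutation of $\Sigma$ fixes $\mm$, so it turns our sequence of reductions into another valid sequence. We may therefore arrange for $K$ to be any prescribed subset of $\Sigma$ with $\kappa$ elements.

Put $b=nd'+1$, so that $b\leq2mn$, and let
$$r_1=\min(\kappa,b),\qquad r_2=\min(|\Sigma|-\kappa,b).$$
Apply Lemma~\ref{select} in degree $d'$ to the vector $\nu$ whose first $r_1$ entries equal $\mu$ and whose last $r_2$ entries equal $\mu-1$. Since $r_1\leq\kappa\leq|\Sigma|-r_2$, we can take $K$ to contain the first $r_1$ selected indices and none of the last $r_2$. Then
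$$\ell_X(d',\mm')\leq\ell_{X'}(d',\nu)\leq\ell_{Y'}(d',\nu).$$
By Lemma~\ref{horace}, it remains to show that $L_{Y'}(d',\nu)\subset L_Y(d',\mm')$.

A form of degree at most $d'$ that vanishes at $b$ points of $C$ vanishes on $C$. Applying this to partial derivatives, we see that a form of degree $d'$ with multiplicity at least $j$ at $b$ points of $C$ has multiplicity at least $j$ along $C$.

Let $F\in L_{Y'}(d',\nu)$. If $\kappa\geq b$, then $F$ has multiplicity at least $\mu$ along $C$, and we are done. If $\kappa<b$, then $K\neq\Sigma$ and $r_2=b$, because $|\Sigma|\geq 2b$. In this case $F$ has multiplicity at least $\mu-1$ along $C$. It also has multiplicity at least $\mu$ at the points indexed by $K$, since all of them were selected. Again $F\in L_Y(d',\mm')$.

\medskip

(2) We show by induction on $\mu=0,\dots,m$ that \eqref{ineq} holds whenever $m_i\leq\mu$ for all $i$ and $d\geq\mu s_0$. The case $\mu=0$ is trivial, so let $\mu\geq1$. If at least $s_0$ multiplicities equal $\mu$, we apply (1).

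Otherwise, at most $s_0-1$ reductions make all the multiplicities at most $\mu-1$. These reductions are allowed, since each takes place in degree at least
$$d-(s_0-2)\geq(\mu-1)s_0+2\geq2\mu.$$
The final degree is at least $(\mu-1)s_0$, so the induction hypothesis applies.
\end{proof}

\begin{Remark}\label{left}
Order the multiplicities so that $m_1\geq\dots\geq m_s$. By Theorem~\ref{low} and Lemma~\ref{horace}, a counterexample to Conjecture~\ref{conj} of smallest degree would satisfy
$$m_n+2\leq d\leq2m_{n+1}-1.$$
For multiplicities at most three, the conjecture is thus reduced to degree five. The proof of Theorem~\ref{general} does not reach this range, because the multisets $B_t$ may then have repeated elements.
\end{Remark}

\begin{thebibliography}{CEG}

\bibitem[AP]{AP} F. Ardila and A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. 362 (2010), 4357--4384.

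\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006), 1479--1498.

\bibitem[CEG]{CEG} M. V. Catalisano, P. Ellia and A. Gimigliano, \emph{Fat points on rational normal curves}, J. Algebra 216 (1999), 600--619.

\bibitem[CG]{CG} M. V. Catalisano and A. Gimigliano, \emph{On the Hilbert function of fat points on a rational normal cubic}, J. Algebra 183 (1996); arXiv:alg-geom/9412016.

\bibitem[CTV]{CTV} M. V. Catalisano, N. V. Trung and G. Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. 118 (1993), 717--724.

\bibitem[Ch1]{Ch1} K. A. Chandler, \emph{Hilbert functions of dots in linear general position}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994.

\bibitem[Ch2]{Ch2} K. A. Chandler, \emph{Geometry of dots and ropes}, Trans. Amer. Math. Soc. 347 (1995), 767--784.

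\bibitem[Ch3]{Ch3} K. A. Chandler, \emph{Higher infinitesimal neighbourhoods}, J. Algebra 205 (1998).

\bibitem[DM]{DM} W. Dahmen and C. A. Micchelli, \emph{On the local linear independence of translates of a box spline}, Studia Math. 82 (1985), 243--263.

\bibitem[EI]{EI} J. Emsalem and A. Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra 174 (1995), 1080--1090.

\bibitem[LPS]{LPS} A. Laface, E. Postinghel and L. J. Santana S\'anchez, \emph{On linear systems with multiple points on a rational normal curve}, arXiv:2205.04184.

\bibitem[SX]{SX} B. Sturmfels and Z. Xu, \emph{Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. 12 (2010), 429--459.

\end{thebibliography}

\end{document}
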